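\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\etA}{{}^\eta\!A}
\newcommand{\etB}{{}^\eta\!B}
\newcommand{\etuA}{{}^\eta\!\underline{A}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ser}[1]{\mathrm{R}_{#1}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\pd}{pd}

\title[Strength conditions from one Taylor expansion]{Strength conditions and Stillman bounds from one Taylor expansion}
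\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ananyan and Hochster found explicit levels of strength that force forms of degree at most $4$ to be a regular sequence whose quotient satisfies Serre's condition $\Ser\eta$. We give a short, self-contained proof of their results. It rests on one fact, valid in every characteristic: if a polynomial of degree $e$, homogeneous or not, is singular in codimension $c$, then its leading form is a sum of $\lceil (e-1)c/2\rceil$ products of forms of lower degree. This gives linear strength bounds in all degrees and characteristics, and replaces their key function $6k(k+1)4^{k(k+1)}+(k+1)^2$ for quartics by $3k$. Their sharp bound for quadrics needs only one further lemma, on pencils.
\end{abstract}

\subjclass[2020]{Primary 13D05, 13F20}
\keywords{strength, singular locus, regular sequence, projective dimension, key function}

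\maketitle

\section{Introduction}\label{intro}

In what follows, $R=K[x_1,\dots,x_N]$ is a standard graded polynomial ring over a field $K$. A question of Stillman \cite{PS} was answered by Ananyan and Hochster \cite{AH1} as follows.

\begin{theorem}\label{stillman}
Fix $n$ and $d$. As $I$ ranges over the ideals generated by $n$ forms of degree at most $d$, the projective dimension $\pd_R(R/I)$ has a bound that depends on neither $K$ nor $N$.
\end{theorem}

Other proofs appear in \cite{DLL,ESS}, and power tower bounds in \cite{CLM}. The known explicit bounds are surveyed in \cite{GMM}. Our subject is the sequel \cite{AH2}, in which Ananyan and Hochster make the strength conditions behind Theorem~\ref{stillman} explicit in degrees $2$, $3$ and $4$. We reprove its main results by a much shorter method.

Extending the field does not change projective dimension, so $K$ is algebraically closed from here on. We need some terminology from \cite{AH2}.

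\begin{discussion}\label{strength}
A form of degree $e\ge2$ has a \emph{$k$-collapse} if it is a sum of at most $k$ products of two forms of positive degree. Equivalently, it lies in an ideal generated by at most $k$ forms of degrees between $1$ and $e-1$. A form with no $k$-collapse is \emph{$k$-strong}. A vector space of forms of degree $e$ is $k$-strong if all its nonzero elements are.

For any polynomial $G\in R$, let $\Sing G\subseteq K^N$ be the common zero set of $G$ and its partial derivatives, and let $c(G)$ be the codimension of $\Sing G$ in $K^N$. For a form $F$ and $v\in K^N$, put $\partial_vF=\sum_iv_i\,\partial F/\partial x_i$ and $\cD F=\{\partial_vF:v\in K^N\}$.
\end{discussion}

\begin{discussion}\label{functions}
Let $V=V_1\oplus\dots\oplus V_d$ be a graded subspace of $R$. Its \emph{dimension sequence} is $\delta=(n_1,\dots,n_d)$, where $n_e=\dim V_e$. We always write
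\[
m=n_2+\dots+n_d,
\]
and assume $m\ge1$, since linear forms present no problem. Call $V$ an \emph{$\Ser\eta$-space} if every sequence of linearly independent forms in $V$ is a regular sequence whose quotient ring satisfies $\Ser\eta$, that is, is regular at all primes of height at most $\eta$. We allow $\eta=-1$, when only a regular sequence is required.

The functions to be made explicit are the following. None of them may depend on $N$.
\begin{enumerate}[(1)]
\item $\etuA=(\etA_1,\dots,\etA_d)$: if $V_e$ is $\etA_e(\delta)$-strong for $2\le e\le d$, then $V$ is an $\Ser\eta$-space. One puts $\etA_1=0$. We omit $\eta$ when it is $-1$, and write $n$ for $\delta$ when $V=V_e$ has dimension $n$.
\item $\etB$: every $V$ lies in the algebra generated by an $\Ser\eta$-space of dimension at most $\etB(\delta)$, spanned by forms of degree at most $d$.
\item A \emph{J-rank function} $\fJ_d$: every $\fJ_d(k)$-strong form $F$ of degree $d$ has $c(F)\ge k$.
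\item A \emph{key function} $\fK_d$, for $d\ge3$: if a form $F$ of degree $d$ is $\fK_d(k)$-strong, then $\cD F$ has a dense open subset consisting of $k$-strong forms.
\end{enumerate}
In each case, a function larger than a valid one is again valid.
\end{discussion}

Here are the results to be reproved. They are Theorems 1.10--1.12, 1.15--1.17 and 1.19 of \cite{AH2}.

\begin{theorem}[Ananyan--Hochster]\label{AH}
Let $\eta\ge1$.
\begin{enumerate}[(a)]
\item One may take $A_2(n)=n-1$ and, for $n\ge2$, $\etA_2(n)=n-1+\lceil\eta/2\rceil$.
\item Any $n\ge2$ quadrics lie in an algebra generated by a regular sequence of at most $2^{n+1}(n-2)+4$ linear and quadratic forms. This number bounds $\pd_R(R/I)$ for the ideal $I$ that they generate.
\item One may take $\fJ_3(k)$ to be $2(2k+1)(k-1)$ in characteristic $2$, $2k^2-k$ in characteristic $3$, and $(2k+1)(k-1)$ otherwise. With $b=2m+\eta$ if $n_2=0$ and $b=2m+\eta+1$ if not, one may take
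\[
\etuA(n_1,n_2,n_3)=\bigl(0,\ n_1+\lceil b/2\rceil,\ n_1+\fJ_3(b)\bigr).
\]
\item If the characteristic is not $2$ or $3$, one may take $\fK_3(k)=2k$ and $\fK_4(k)=6k(k+1)4^{k(k+1)}+(k+1)^2$.
\item Let the characteristic be $0$ or greater than $d$, and suppose $\fK_e$ and $A_{e-1}$ are given for $3\le e\le d$. Put $b=h-1+2m+\eta$, where $h$ of the numbers $n_2,\dots,n_d$ are nonzero. One may take $\etA_2(\delta)=n_1+\lceil b/2\rceil$ and
\[
\etA_e(\delta)=n_1+b-1+\fK_e\bigl(bA_{e-1}(b)\bigr)\qquad(3\le e\le d).
\]
\end{enumerate}
\end{theorem}

Parts (d) and (e) together give their value of $\etuA$ in degree $4$. The restrictions $n\ge2$ are not displayed in the introduction of \cite{AH2}, but they are necessary. The quadric $x_1x_2+x_3^2$ is $1$-strong and fails $\Ser2$, and the number in (b) is $0$ when $n=1$. For a single quadric the body of \cite{AH2} has $\etA_2(1)=\lceil(\eta+1)/2\rceil$, which is a case of our first theorem.

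\begin{theorem}\label{mainA}
In every degree $e\ge2$, in every characteristic, and for every $\eta\ge-1$, one may take
\[
\etA_e(\delta)=n_1+\Bigl\lceil\frac{(e-1)(2m+\eta-1)}2\Bigr\rceil .
\]
In particular, one may take $A_e(\delta)=n_1+(e-1)(m-1)$.
\end{theorem}

This is proved in \S\ref{sing}, without using key functions.

\begin{theorem}\label{mainK}
Let $d\ge3$ and let $p\ge0$ be the characteristic of $K$.
\begin{enumerate}[(a)]
\item If $p\nmid d(d-1)$, one may take $\fK_d(k)=(d-1)k$.
\item If $p\mid d$, one may take $\fK_d(k)=\lceil(d-1)(2k+1)/2\rceil$.
\item If $p\mid d-1$, there is no key function in degree $d$.
\end{enumerate}
\end{theorem}

This is proved in \S\ref{keyf}. Parts (a) and (b) of Theorem~\ref{AH} are proved in \S\ref{quad}. Parts (c) and (d), and the bound for quartics, are read off from the two theorems above in \S\ref{low}. The recursion (e) is then no longer needed, but we include its proof as Proposition~\ref{recursion}.

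\begin{discussion}\label{earlier}
The closest earlier work is that of Kazhdan, Lampert and Polishchuk \cite{KLP}, which builds on Schmidt \cite{Sch}. They prove that a form $F$ of degree $d$ has a $(d-1)c(F)$-collapse if $p\nmid d$ \cite[Theorem 1.4]{KLP}. Combining this with the reduction from systems to single forms in \cite{AH1}, they obtain linear values of $\etuA$ when $p\nmid d!$ \cite[Corollary 1.5]{KLP}. A separate analysis of the Hessian gives the key function $2^{d-2}k$ when $p\nmid d(d-1)$ \cite[Theorem 1.6]{KLP}, with an improvement for $d\ge6$ in their appendix. These statements do not recover the degree $2$ entries in Theorem~\ref{AH}, or its cubic case in characteristics $2$ and $3$. Recently Dietmann and Wooley \cite[Lemma 2.2]{DW} showed that a cubic $F$ has a $c(F)$-collapse if $p\ne3$, using lines through pairs of singular points.

We borrow three devices from \cite{KLP}: expanding the local equations of a subvariety at a smooth point (their \S2.3), counting dimensions over the projective space of linear combinations (also used in \cite{AH1,AH2}), and comparing the kernel locus of the Hessian with the singular locus (their \S3.3). The simplification comes from three changes.
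\begin{enumerate}[(1)]
\item We use that a polynomial lies locally in the \emph{square} of the ideal of its singular locus. This needs no hypothesis on the characteristic, and it halves the constant. The halved constant is what gives the degree $2$ entry in Theorem~\ref{AH}(c) and the value $\fK_3(k)=2k$. No separate structure theory for Hessians, as in \cite[\S\S7--10]{AH2} or \cite[\S3.2]{KLP}, is then required.
\item The argument applies to \emph{inhomogeneous} polynomials. Forms of different degrees can therefore be treated as a single linear system, and the theorems of \cite{AH1} on minors of Jacobian matrices with rows of different degrees are not needed.
\item For quadrics, one parity lemma replaces the induction and case analysis of \cite[\S4]{AH2}.
\end{enumerate}
No result of these papers is used below. Besides basic dimension theory and the Jacobian criterion, we use only the normal form and the discriminant of a quadratic form.
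\end{discussion}

\section{From the functions $\etA$ to the functions $\etB$ and Stillman bounds}\label{BfromA}

We recall this short step from \cite{AH1}. Well-order the dimension sequences of length $d$ by comparing them at the last place where they differ. If $V$ meets the strength conditions $\etuA(\delta)$, it is already an $\Ser\eta$-space. If not, some nonzero $F\in V_e$ has an $\etA_e(\delta)$-collapse. Replace $V$ by the span of a graded complement of $KF$ in $V$ and the at most $2\cdot\etA_e(\delta)$ factors in the collapse. The algebra generated by the new space contains $V$. Its dimension sequence $\delta'$ precedes $\delta$ and is one of finitely many determined by $\delta$. So we may define $\etB(\delta)$ recursively as the maximum of $\dim V$ and the numbers $\etB(\delta')$.

If forms $G_1,\dots,G_s$ of positive degree are a regular sequence, then $S=K[G_1,\dots,G_s]$ is a polynomial ring and $R$ is free over $S$. If the generators of $I$ lie in $S$, apply Hilbert's syzygy theorem over $S$ and tensor with $R$. This gives $\pd_R(R/I)\le s$. Thus Theorem~\ref{mainA} yields Theorem~\ref{stillman} with a computable bound.

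\section{Strength, singular loci, and the functions $\etA$}\label{sing}

\begin{lemma}\label{easy}
Let $F$ be a form of degree at least $2$.
\begin{enumerate}[(a)]
\item If $F$ has a $k$-collapse, then $c(F)\le2k$.
\item If $F$ has a $k$-collapse modulo $t$ linear forms, then it has a $(k+t)$-collapse.
\item A quadratic form in $c$ variables has a $\lceil c/2\rceil$-collapse.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F=\sum_{i=1}^kP_iQ_i$, then $\Sing F$ contains the common zeros of the $2k$ forms $P_i,Q_i$. This proves (a). For (b), lift the collapse to $R$. Part (c) follows from the normal form: in any characteristic, a quadratic form over $K$ is, in suitable coordinates, $y_1y_2+\dots+y_{2h-1}y_{2h}$, possibly plus $y_{2h+1}^2$ (see \cite[\S7]{EKM}).
\end{proof}

The next result is the basis of everything that follows.

\begin{theorem}\label{taylor}
Let $G\in R$ be a polynomial of degree $e\ge2$, not necessarily homogeneous, with $\Sing G\ne\emptyset$. Put $c=c(G)$. Then the leading form of $G$ has a $\lceil(e-1)c/2\rceil$-collapse.
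\end{theorem}

\begin{proof}
Let $Z$ be an irreducible component of $\Sing G$ of codimension $c$, with its reduced structure. A translation does not change the leading form, so we may assume that the origin is a smooth point of $Z$. In the local ring $\cO$ of $K^N$ at the origin, the ideal $P$ of $Z$ is generated by elements $g_1,\dots,g_c$ that vanish at the origin and have linearly independent differentials there.

Write $G=\sum_ih_ig_i$ with $h_i\in\cO$. The partial derivatives of $G$ also lie in $P$, so
\[
\sum_{i=1}^c h_i\,\frac{\partial g_i}{\partial x_j}\equiv0\pmod P\qquad(1\le j\le N).
\]
Some $c\times c$ minor of $(\partial g_i/\partial x_j)$ is a unit of $\cO$. Hence every $h_i$ lies in $P$, and $G=\sum_{i,j}u_{ij}g_ig_j$ with $u_{ij}\in\cO$.

Expand in power series, and write $f^{(a)}$ for the component of degree $a$ of a series $f$. The leading form of $G$ is
\[
G^{(e)}=\sum_{i,j}\ \sum_{\substack{a,b\ge1\\ a+b\le e}}u_{ij}^{(e-a-b)}\,g_i^{(a)}g_j^{(b)}.
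\]
Unless $a=b=e/2$, a term of this sum is a multiple of one of the $c\lfloor(e-1)/2\rfloor$ forms $g_i^{(a)}$ with $1\le a<e/2$. This finishes the proof when $e$ is odd.

When $e$ is even, the remaining terms add up to a quadratic form, with coefficients in $K$, in the $c$ forms $g_1^{(e/2)},\dots,g_c^{(e/2)}$. By Lemma~\ref{easy}(c) this is a sum of $\lceil c/2\rceil$ products. The total is $c(e-2)/2+\lceil c/2\rceil=\lceil(e-1)c/2\rceil$.
\end{proof}

To pass to several forms, we consider all elements of $V$, including the inhomogeneous ones.

\begin{proposition}\label{system}
Let $V$ be an $m$-dimensional graded space with $V_1=0$, let $X\subseteq K^N$ be its zero set, and put
\[
\Gamma=\{([G],x)\in\PP(V)\times X: x\in\Sing G\}.
\]
Suppose that $\eta\ge-1$ and $\dim\Gamma\le N-m-\eta-1$. Then every homogeneous basis of $V$ is a regular sequence, and $R/(V)$ satisfies $\Ser\eta$. The bound on $\dim\Gamma$ holds if $c(G)\ge2m+\eta$ for all nonzero $G\in V$.
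\end{proposition}

\begin{proof}
The image $\Sigma$ of $\Gamma$ in $X$ is the closed set where the Jacobian matrix of a basis of $V$ has rank less than $m$. At every point of $X\setminus\Sigma$, the local ring of $R/(V)$ is regular of dimension $N-m$. Also $\dim\Sigma\le N-m-\eta-1\le N-m$. Hence $\dim X\le N-m$, so a homogeneous basis is a regular sequence. Then $X$ has pure dimension $N-m$, and the nonregular locus of $R/(V)$ has codimension at least $\eta+1$.

For the last assertion, project $\Gamma$ to $\PP(V)\cong\PP^{m-1}$. The fibers have dimension at most $N-2m-\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}]
The hypothesis passes to graded subspaces, so it is enough to treat a basis of $V$. Pass to the polynomial ring $R/(V_1)$. By Lemma~\ref{easy}(b), each $V_e$ with $e\ge2$ maps injectively, and its strength drops by at most $n_1$. So we may assume $n_1=0$.

If $G\in V$ is nonzero of degree $e$, its leading form is a nonzero element of $V_e$. That form therefore has no $\lceil(e-1)(2m+\eta-1)/2\rceil$-collapse. By Theorem~\ref{taylor}, $c(G)\ge2m+\eta$. Now apply Proposition~\ref{system}.
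\end{proof}

\section{Quadratic forms}\label{quad}

For $n\ge2$ quadrics, Theorem~\ref{mainA} gives the value in Theorem~\ref{AH}(a) when $\eta$ is odd, and one more than that when $\eta$ is even. We close this gap by a parity argument that works in all characteristics.

\subsection*{Pencils}

For a quadratic form $Q$, put $\beta_Q(u,v)=Q(u+v)-Q(u)-Q(v)$. Then
\[
\Sing Q=\{v: Q(v)=0,\ \beta_Q(v,\cdot)=0\}
\]
is a linear subspace. On a space of dimension $r\ge1$, the forms with $\Sing Q\ne0$ are the zeros of a homogeneous polynomial of degree $r$ in the coefficients of $Q$. This polynomial is the discriminant for even $r$ and the half-discriminant for odd $r$ (see \cite[Chapter IV, \S3]{Knus}). So any two quadratic forms on that space have a nontrivial linear combination with $\Sing Q\ne0$.

\begin{lemma}\label{pencil}
Let $\Lambda$ be a two-dimensional space of quadratic forms on $K^N$. Suppose that, for every nonzero $Q\in\Lambda$, the space $\Sing Q$ has codimension $2k+1$ and all members of $\Lambda$ vanish on it. Then some nonzero member of $\Lambda$ has a $k$-collapse.
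\end{lemma}

\begin{proof}
Let $W$ be the sum of the spaces $\Sing Q$ for nonzero $Q\in\Lambda$. Choose pairwise nonproportional $Q_0,Q_1,\dots,Q_s\in\Lambda$ with $W=\sum_{i=1}^s\Sing Q_i$. Any two of these forms span $\Lambda$. So for $i\ne j$ the spaces $\Sing Q_i$ and $\Sing Q_j$, being orthogonal for $Q_i$ and for $Q_j$, are orthogonal for all of $\Lambda$. It follows that all of $\Lambda$ vanishes on $W$.

Let $U\supseteq W$ be the orthogonal space of $W$ for $\beta_{Q_0}$, and let $t$ be its codimension. For $i\ge1$, $U$ is orthogonal to $\Sing Q_i$ for both $Q_0$ and $Q_i$. Hence $U$ is orthogonal to $W$ for all of $\Lambda$, and the members of $\Lambda$ induce quadratic forms on $U/W$.

The map $w\mapsto\beta_{Q_0}(w,\cdot)$ on $W$ has rank $t$. Its kernel is $\Sing Q_0$, because $Q_0$ vanishes on $W$ and $\Sing Q_0\subseteq W$. Thus $\dim W=t+N-2k-1$, and
\[
\dim U/W=2(k-t)+1 .
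\]
This number is odd, so $U/W\ne0$. Some nonzero $Q\in\Lambda$ therefore induces a form on $U/W$ with a nonzero singular vector. Then $Q|_U$ can be written in $2(k-t)$ variables. By parts (c) and (b) of Lemma~\ref{easy}, $Q$ has a $k$-collapse.
\end{proof}

\subsection*{The value of $\etA$ in degree 2}

\begin{theorem}\label{A2}
Let $V$ be a $k$-strong space of quadrics of dimension $n\ge2$, where $k\ge n-1$. Then $V$ is an $\Ser\eta$-space for $\eta=2(k+1-n)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{taylor}, $c(Q)\ge2k+1$ for all nonzero $Q\in V$. In the notation of Proposition~\ref{system}, the fiber of $\Gamma$ over $[Q]$ is the cone $X\cap\Sing Q$, of dimension at most $N-2k-1$. Equality holds exactly when $c(Q)=2k+1$ and $\Sing Q\subseteq X$. By semicontinuity of fiber dimension at the vertex, equality holds on a closed subset of $\PP(V)$. By Lemma~\ref{pencil}, this subset is proper. Hence
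\begin{align*}
\dim\Gamma&\le\max\{(n-1)+(N-2k-2),\ (n-2)+(N-2k-1)\}\\
&=N-n-\eta-1,
\end{align*}
and Proposition~\ref{system} applies to $V$. The same argument applies to every subspace of dimension at least $2$. For a one-dimensional subspace $KQ$, it suffices to note that $c(Q)\ge2k+1\ge\eta+2$.
\end{proof}

Taking $k=n-1+\lceil\eta/2\rceil$, and using Theorem~\ref{mainA} for $A_2$, we obtain Theorem~\ref{AH}(a). As before, $n_1$ linear forms may be included at the cost of adding $n_1$ to the strength.

\subsection*{The value of $B$ in degree 2}

We run the recursion of \S\ref{BfromA} as in \cite[\S4]{AH2}.

\begin{theorem}\label{B2}
Let $(n_1,n_2)\ne(0,1)$. Any $n_1$ linear forms and $n_2$ quadrics lie in an algebra generated by a regular sequence of at most
\[
B(n_1,n_2)=2^{n_2}(n_1+2n_2-4)+4
\]
linear and quadratic forms.
\end{theorem}

\begin{proof}
We have $B(n_1,0)=n_1$, and for $n_2\ge1$,
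\[
B(n_1,n_2)=B(2n_1+2n_2-2,\ n_2-1).
\]
The pair on the right is never $(0,1)$. Its entries have sum at least $n_1+n_2$, since $(n_1,n_2)\ne(0,1)$. By induction, $B(n_1,n_2)\ge n_1+n_2$.

We prove the theorem by induction on $n_2$, the case $n_2=0$ being clear. The given forms need not be independent. Suppose first that every nontrivial linear combination of the quadrics is $(n_2-1)$-strong modulo the linear forms. By Theorem~\ref{mainA}, the quadrics together with a basis for the span of the linear forms are a regular sequence, of length at most $n_1+n_2$.

Otherwise some nontrivial combination equals $\sum_{i=1}^{n_1}L_iM_i+\sum_{j=1}^{n_2-1}P_jQ_j$, where the $L_i$ are the given linear forms and all other factors are linear or zero. We may then discard one quadric and use these $2n_1+2n_2-2$ linear forms instead. The induction hypothesis applies.
\end{proof}

With $n_1=0$, this and \S\ref{BfromA} prove Theorem~\ref{AH}(b). For $\eta\ge1$, the same induction with $\etA_2(n_2)$ in place of $n_2-1$ gives $\etB(n_1,n_2)=2^{n_2}n_1+\sum_{s=1}^{n_2}2^s\cdot\etA_2(s)$, as in \cite[\S4]{AH2}.

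\section{Key functions}\label{keyf}

\begin{proof}[Proof of Theorem~\ref{mainK}]
Let $F$ be a form of degree $d$ with the strength specified in (a) or (b), and let $C\subseteq K^N$ be the zero set of its gradient $\nabla F$. We first check that $\dim C<N-2k$. In case (a), Theorem~\ref{taylor} gives $c(F)>2k$, and $C=\Sing F$ by Euler's formula. In case (b), it gives $c(F)>2k+1$, and $\Sing F$ is cut out of the cone $C$ by one form.

Now consider the cone
\[
Y=\{(x,v)\in K^N\times K^N:\nabla(\partial_vF)(x)=0\}.
\]
On the diagonal $v=x$, Euler's formula turns its equations into $(d-1)\nabla F(x)=0$. As $d-1\ne0$ in $K$, the $N$ linear equations $v=x$ cut out a copy of $C$ in $Y$. Therefore $\dim Y\le N+\dim C<2N-2k$.

So for $v$ in a dense open subset of $K^N$, the fiber of $Y$ over $v$ has dimension less than $N-2k$. This fiber contains $\Sing(\partial_vF)$, and so $\partial_vF$ is $k$-strong by Lemma~\ref{easy}(a). The linear surjection $v\mapsto\partial_vF$ onto $\cD F$ is an open map. This proves (a) and (b).

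For (c), take $F=x_1^d+\dots+x_N^d$. Then $c(F)=N$, so $F$ is $k$-strong whenever $2k<N$. But every $\partial_vF=\sum_iv_ix_i^{d-1}$ is a $p$th power, and so has a $1$-collapse.
\end{proof}

The next proposition contains Theorem~\ref{AH}(e), since the number $b$ defined there is at least $2m+\eta$. It is not used elsewhere in this paper. The argument with iterated sums is a condensed form of the one in \cite[\S5]{AH2}.

\begin{proposition}\label{recursion}
Suppose $\fK_e$ and $A_{e-1}$ are given for $3\le e\le d$, and let $b\ge2m+\eta$. If $V_2$ is $(n_1+\lceil b/2\rceil)$-strong and $V_e$ is $\bigl(n_1+b-1+\fK_e(bA_{e-1}(b))\bigr)$-strong for $3\le e\le d$, then $V$ is an $\Ser\eta$-space.
\end{proposition}

\begin{proof}
As in the proof of Theorem~\ref{mainA}, we may assume $n_1=0$, and it suffices to show that $c(G)\ge b$ for all nonzero $G\in V$. Let $F\in V_e$ be the leading form of $G$. The points at infinity of $\Sing G$ are zeros of $F$ and $\nabla F$, so $c(G)\ge c(F)$. If $e=2$, then $c(F)\ge b$ by Theorem~\ref{taylor}. Suppose then that $e\ge3$ and $c(F)<b$, and put $a=A_{e-1}(b)$.

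Let $T$ be the cone of all $v\in K^N$ for which $\partial_vF$ has an $a$-collapse. Since $\cD F$ contains no regular sequence of length $b$, every $b$-dimensional subspace of $K^N$ contains a nonzero point of $T$. Hence the closure of $T$ has a component $Z$ of codimension less than $b$.

Let $Z_s$ be the closure of the $s$-fold sum $Z+\dots+Z$. These irreducible cones increase with $s$, so $Z_s=Z_{s+1}$ for some $s\le b$. Then $L=Z_s$ is stable under adding points of $Z$, hence under addition. So $L$ is a linear subspace of codimension at most $b-1$.

Sums of $s$ points of $T\cap Z$ are dense in $L$. For such a sum $v$, the form $\partial_v(F|_L)$ has a $ba$-collapse. By the definition of a key function, $F|_L$ has a $\fK_e(ba)$-collapse. By Lemma~\ref{easy}(b), $F$ has a $(b-1+\fK_e(ba))$-collapse, a contradiction.
\end{proof}

\section{The cubic and quartic cases: $\fJ_3$, $\fK_3$, $\fK_4$, and $\etuA(n_1,n_2,n_3,n_4)$}\label{low}

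Specializing Theorems~\ref{taylor}, \ref{mainA} and \ref{mainK} gives the following.

\begin{corollary}\label{deg4}
Put $r=2m+\eta-1$. In every characteristic, one may take $\fJ_3(k)=k-1$ and
\[
\etuA(n_1,n_2,n_3,n_4)=\bigl(0,\ n_1+\lceil r/2\rceil,\ n_1+r,\ n_1+\lceil3r/2\rceil\bigr).
\]
If the characteristic is not $2$ or $3$, one may take $\fK_3(k)=2k$ and $\fK_4(k)=3k$.
\end{corollary}

Each of the three functions $\fJ_3(k)$ in Theorem~\ref{AH}(c) is at least $k-1$, and the number $b$ there satisfies $r\le b-1$. Setting $n_4=0$ therefore gives (c). Part (d) follows because $3k\le6k(k+1)4^{k(k+1)}+(k+1)^2$. This completes the proof of Theorem~\ref{AH}.

\begin{remark}
The bound for quartics in \cite[\S10]{AH2} comes from inserting the function $\fK_4$ of Theorem~\ref{AH}(d) and $A_3(b)=2(4b-1)(b-1)$ into Theorem~\ref{AH}(e). It is at least $n_1+2(b-1)\ge n_1+\lceil3r/2\rceil$. So it also follows directly from Corollary~\ref{deg4}, and it holds in characteristics $2$ and $3$ as well.
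\end{remark}

\section{Questions and conjectures}\label{qu}

Conjectures 11.1 and 11.2 of \cite{AH2} ask for polynomial bounds on $\fK_d$ and on $\etA$ in all characteristics. When $p\nmid d!$, linear bounds follow from \cite{KLP}. Theorem~\ref{mainA} proves the second conjecture in all characteristics, with linear growth. Theorem~\ref{mainK} shows that the first holds when $p\nmid d-1$, and that no key function exists otherwise.

The conjectured polynomial Stillman bounds \cite[Conjectures 11.3 and 11.4]{AH2} are not addressed here. The recursion of \S\ref{BfromA} gives an exponential bound for quadrics even when it is run with the best possible function $A_2$.

\begin{question}
Let $\gamma_d$ be the least constant such that every form $F$ of degree $d$ has a $\lceil\gamma_d\,c(F)\rceil$-collapse. Lemma~\ref{easy}(a) and Theorem~\ref{taylor} give $1/2\le\gamma_d\le(d-1)/2$. What is $\gamma_d$ for $d\ge3$?
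\end{question}

\begin{thebibliography}{GMM}

\bibitem[AH1]{AH1} T.~Ananyan and M.~Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. \textbf{33} (2020), 291--309.

\bibitem[AH2]{AH2} T.~Ananyan and M.~Hochster, \emph{Strength conditions, small subalgebras, and Stillman bounds in degree $\le4$}, Trans. Amer. Math. Soc. \textbf{373} (2020), 4757--4806; corrigendum, \textbf{374} (2021), 8307--8308. Numbering follows arXiv:1810.00413.

\bibitem[CLM]{CLM} G.~Caviglia, Y.~Liang and C.~Meng, \emph{Explicit Stillman bounds for all degrees}, arXiv:2507.19617.

\bibitem[DW]{DW} R.~Dietmann and T.~D.~Wooley, \emph{Systems of cubic forms: semistability, minimal models and local solubility}, arXiv:2612.43720.

\bibitem[DLL]{DLL} J.~Draisma, M.~Laso\'n and A.~Leykin, \emph{Stillman's conjecture via generic initial ideals}, Comm. Algebra \textbf{47} (2019), 2384--2395.

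\bibitem[EKM]{EKM} R.~Elman, N.~Karpenko and A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ. \textbf{56}, 2008.

\bibitem[ESS]{ESS} D.~Erman, S.~V.~Sam and A.~Snowden, \emph{Big polynomial rings and Stillman's conjecture}, Invent. Math. \textbf{218} (2019), 413--439.

\bibitem[GMM]{GMM} Z.~Greif, P.~Mantero and J.~McCullough, \emph{A linear bound on the projective dimension of height 3 quadratic ideals}, arXiv:2605.15992.

\bibitem[KLP]{KLP} D.~Kazhdan, A.~Lampert and A.~Polishchuk, \emph{Schmidt rank and singularities}, arXiv:2104.10198.

\bibitem[Kn]{Knus} M.-A.~Knus, \emph{Quadratic and Hermitian forms over rings}, Grundlehren Math. Wiss. \textbf{294}, Springer, 1991.

\bibitem[PS]{PS} I.~Peeva and M.~Stillman, \emph{Open problems on syzygies and Hilbert functions}, J. Commut. Algebra \textbf{1} (2009), 159--195.

\bibitem[Sch]{Sch} W.~M.~Schmidt, \emph{The density of integer points on homogeneous varieties}, Acta Math. \textbf{154} (1985), 243--296.

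\end{thebibliography}

\end{document}
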